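\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\Large\bf Hankel operators on Fock spaces with arbitrary convex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{15cm}\small
\noindent{\bf Abstract}\quad Zeng, Wang and Hu described the bounded, compact and Schatten class Hankel operators on Fock-type spaces whose weight $\Psi(|z|^2)$ satisfies several regularity conditions. We show that convexity of the weight is enough. Let $\varphi$ be any convex function on $\C^n$, or on a convex domain, whose Fock space is nontrivial. Then the norm, the essential norm and every Schatten norm of a Hankel operator are comparable to the corresponding quantities for the local distance from its symbol to the holomorphic functions. Every radius may be used, and the constants do not depend on the weight. We also estimate the distribution of the singular values, prove exponential decay of the reproducing kernel, and treat Hankel operators from $F^p_\varphi$ to $L^q_\varphi$ when the Bergman metric varies subexponentially.

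\smallskip
\noindent{\bf Mathematics Subject Classification (2020).}\quad Primary 47B35, 30H20; Secondary 32A25, 32A36, 32W05.

\noindent{\bf Keywords.}\quad Fock space, convex weight, Hankel operator, Schatten class.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $\Omega\subseteq\C^n$ be a convex domain, the main case being $\Omega=\C^n$. We call a convex function $\varphi:\Omega\to\mathbb R$ a \emph{convex weight} if
\begin{equation}\label{nd}
\Omega\text{ contains no complex line on which }\varphi\text{ is affine.}
\end{equation}
No smoothness, symmetry or growth is assumed. Let $L^2_\varphi=L^2(\Omega,e^{-\varphi}dV)$, with norm $\|\cdot\|_\varphi$, and let $F^2_\varphi=L^2_\varphi\cap H(\Omega)$ be its subspace of holomorphic functions. We shall see that \eqref{nd} says exactly that $F^2_\varphi\ne\{0\}$. Write $K(z,w)$ for the reproducing kernel, $k_z$ for the normalized kernel at $z$, and $P$ for the orthogonal projection onto $F^2_\varphi$. A measurable function $f$ belongs to the symbol class $\mathcal S$ if $\{g\in F^2_\varphi:fg\in L^2_\varphi\}$ is dense in $F^2_\varphi$. On this subspace the Hankel operator is
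$$H_fg=fg-P(fg).$$

Our criteria are stated in terms of the Bergman metric
$$\beta(z,v)^2=\sum_{j,k=1}^n\frac{\partial^2\log K(z,z)}{\partial z_j\partial\overline z_k}v_j\overline v_k.$$
Let $\varrho$ be its distance function, let $B(z,r)$ be its open balls, and put $d\nu=K(z,z)e^{-\varphi(z)}dV$. For $f\in L^2_{\rm loc}(\Omega)$ set
$$G_r(f)(z)=\inf_{h\in H(B(z,r))}\left(\frac1{|B(z,r)|}\int_{B(z,r)}|f-h|^2dV\right)^{1/2},$$
where $|B|$ is the volume of $B$. The balls and the measure $\nu$ can be read off from $\varphi$ without knowing the kernel; see Lemma \ref{kernel} and Remark \ref{shape}. By $z\to\infty$ we mean that $z$ leaves every compact subset of $\Omega$.

Our first two theorems concern boundedness and compactness. \emph{The constants in them depend only on $n$ and $r$.}

\begin{theorem}\label{T1}
Let $\varphi$ be a convex weight, $f\in\mathcal S$ and $0<r<\infty$. Then $H_f:F^2_\varphi\to L^2_\varphi$ is bounded if and only if $G_r(f)$ is bounded, and
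$$\|H_f\|\simeq\sup_{z\in\Omega}G_r(f)(z).$$
\end{theorem}

\begin{theorem}\label{T2}
Under the same hypotheses, $H_f$ is compact if and only if $G_r(f)(z)\to0$ as $z\to\infty$. If $H_f$ is bounded, its essential norm satisfies $\|H_f\|_e\simeq\limsup_{z\to\infty}G_r(f)(z)$.
\end{theorem}

The condition of bounded distance to analytic functions (BDA) goes back to Luecking \cite{L}. Zeng, Wang and Hu \cite{ZWH} obtained the boundedness and compactness criteria, for some radius and with constants depending on the weight, for the weights $\varphi(z)=\Psi(|z|^2)$ of Seip and Youssfi \cite{SY}. With $\Phi(x)=x\Psi'(x)$, they assume that $\Psi\in C^3$ and, for some $\eta<1/2$,
\begin{equation}\label{old}
\Psi'>0,\quad \Psi''\ge0,\quad\Psi'''\ge0,\quad
\Phi''=O\big(x^{-1/2}[\Phi']^{1+\eta}\big),\quad
\Psi''=O\big(x^{-1/2}[\Psi']^{1+\eta}\big),
\end{equation}
the last condition being imposed when $n>1$. They also ask whether their BDA space depends on the radius. It does not: see \eqref{indep} and Section \ref{s7}.

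For nonradial weights, Hu and Virtanen \cite{HV} treated the case where the real Hessian is comparable to the identity matrix $I$. Liu, Wang and Zeng \cite{LWZ} recently allowed a Hessian comparable to $\rho(z)^{-2}I$, where $\rho^{-2n}dV$ is doubling, up to bounded and pluriharmonic terms in the weight. Such terms may be added to our weights too (Remark \ref{perturb}). The case $\varphi=0$ on a bounded convex domain is contained, for some radius, in the work of Zimmer \cite{Z}. Beyond these classes, Theorems \ref{T1} and \ref{T2} cover weights such as $|z_1|^2+|z_2|^4$ and $\max_j|z_j|^2$, as well as $\Psi(|z|^2)$ for every convex increasing $\Psi$. They do not subsume the results on nonconvex weights and domains in \cite{AHV,HV2,Z}.

We turn to singular values. For a bounded operator $A$ on $F^2_\varphi$ with values in a Hilbert space, let $\N(t,A)$ be the least codimension of a closed subspace on which $\|Ag\|\le t\|g\|_\varphi$. For compact $A$ this is the number of singular values $s_j(A)$ larger than $t$.

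\begin{theorem}\label{T3}
Given $r>0$, there is $C=C(n,r)$ such that for every convex weight, every $f\in\mathcal S$ with $H_f$ bounded, and every $t>0$,
$$\frac1C\,\nu\{G_r(f)>Ct\}\le\N(t,H_f)\le C\int_\Omega\left(\log^+\frac{C\,G_r(f)}t\right)^nd\nu .$$
\end{theorem}

Call a convex weight \emph{tempered} if for every $\gamma>0$ there is $C_\gamma$ with
\begin{equation}\label{temp}
\beta(w,v)\le C_\gamma e^{\gamma\varrho(z,w)}\beta(z,v)\qquad(z,w\in\Omega,\ v\in\C^n).
\end{equation}
The weights \eqref{old} are tempered by Proposition \ref{regular}. So are the convex weights of \cite{HV,LWZ}, for which the metric estimates in \cite{LWZ} give a bound that is polynomial in $\varrho$.

\begin{theorem}\label{T4}
Let $\varphi$ be a convex weight, $f\in\mathcal S$ and $0<p,r<\infty$.\\
\textup{(A)} $H_f$ is in the Schatten class $S_p$ if and only if $G_r(f)\in L^p(d\nu)$. Moreover $\|H_f\|_{S_p}\simeq\|G_r(f)\|_{L^p(d\nu)}$, with constants depending only on $n,p,r$.\\
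\textup{(B)} There is a number $p_n<2$, depending only on $n$, with the following property. If $fk_z\in L^2_\varphi$ for all $z$, and either $p>p_n$ or $\varphi$ is tempered, then
$$\|H_f\|_{S_p}^p\simeq\int_\Omega\|H_fk_z\|_\varphi^p\,d\nu(z).$$
\end{theorem}

An \emph{$r$-lattice} is a maximal subset of $\Omega$ whose points are at mutual $\varrho$-distance at least $r$. A quasi-Banach sequence space $\mathcal E$ is \emph{symmetric} if $y\in\mathcal E$ and $x^*\le y^*$ imply $x\in\mathcal E$ and $\|x\|_{\mathcal E}\le\|y\|_{\mathcal E}$. Here $x^*$ is the decreasing rearrangement of $|x|$.

\begin{corollary}\label{ideal}
Let $\varphi$ be a convex weight, $\{z_k\}$ an $r$-lattice and $\mathcal E$ a symmetric quasi-Banach sequence space. If $H_f$ is compact, then $\|\{s_j(H_f)\}\|_{\mathcal E}\simeq\|\{G_{2r}(f)(z_k)\}\|_{\mathcal E}$.
\end{corollary}

Theorem \ref{T4} extends the Schatten class theorem of \cite{ZWH}. Decay of singular values was studied in one variable by Fan, Wang and Zeng \cite{FWZ}. Liu, Wang and Xia \cite{LWX} completed that work, and they characterized prescribed decay and weak Schatten classes when the Hessian is comparable to $I$. For those weights Theorem \ref{T3} is close to their comparison of $H_f$ with a diagonal operator. The power $n$ in Theorem \ref{T3} cannot be lowered, and necessarily $p_n\ge2n/(n+1)$; see Remark \ref{sharp}. We do not determine the best $p_n$. The same proofs apply to Toeplitz operators (Theorem \ref{Toep}).

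Finally, let $L^q_\varphi$ have the norm $\|U\|_{q,\varphi}=\|Ue^{-\varphi/2}\|_{L^q(dV)}$, and let $F^q_\varphi=L^q_\varphi\cap H(\Omega)$. Define $G_{q,r}(f)$ like $G_r(f)$, with the $L^q$ mean in place of the $L^2$ mean. For tempered weights $P$ is bounded on $L^q_\varphi$, $1\le q<\infty$ (Section \ref{s6}).

\begin{theorem}\label{T5}
Let $\varphi$ be tempered, $1\le p,q<\infty$ and $r>0$. Suppose that $\{g\in F^p_\varphi:fg\in L^q_\varphi\}$ is dense in $F^p_\varphi$, and put $W(z)=|B(z,r)|^{1/q-1/p}G_{q,r}(f)(z)$.\\
\textup{(A)} If $p\le q$, then $\|H_f\|_{F^p_\varphi\to L^q_\varphi}\simeq\sup W$, and $H_f$ is compact if and only if $W(z)\to0$ as $z\to\infty$.\\
\textup{(B)} If $q<p$ and $1/\theta=1/q-1/p$, then $\|H_f\|_{F^p_\varphi\to L^q_\varphi}\simeq\|G_{q,r}(f)\|_{L^\theta(dV)}$, and $H_f$ is compact whenever it is bounded.
\end{theorem}

This carries the $(p,q)$ criteria of \cite{HV,LWZ} over to nonisotropic weights, including all those in \eqref{old}.

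The main obstacle is that the Levi form of a convex weight may vanish on open sets and be singular elsewhere. It therefore gives neither the right balls nor a useful H\"ormander estimate. We take the balls from second differences of $\varphi$, and we build explicit peak functions of Paley--Wiener type from supporting hyperplanes. These show that $\log K-\varphi$ is Lipschitz in the Bergman metric, which lets us borrow curvature from $\log K$.

Several tools are adapted from earlier work. Supporting hyperplanes are used for the unweighted kernel of a convex domain by Nikolov and Pflug \cite{NP}, and Paley--Wiener spaces are linked to convex weights by Berndtsson \cite{B}. The twisting in Lemma \ref{dbar} is the method of Berndtsson and Charpentier \cite{BC} for the Donnelly--Fefferman estimate, an estimate on which \cite{Z} also rests. Decay of kernels through exponential weights goes back to Christ \cite{C} and Delin \cite{De}. The decomposition of symbols is that of \cite{L,HV,ZWH}. Taylor truncation is used for upper bounds in \cite{LWX}, the comparison of $\tr T$ with $\tr T^2$ is Landau's device \cite{La}, and the use of random signs follows Luecking \cite{L2}.

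Section \ref{s2} develops the geometry of a convex weight. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s3}, and the decay of the kernel in Section \ref{s4}. Section \ref{s5} deals with singular values and Section \ref{s6} with Theorem \ref{T5}. Section \ref{s7} specializes to radial weights.

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for a two-sided bound. Such constants depend only on $n$ and on the radii, exponents and sequence spaces involved. The exceptions are Section \ref{s7} and statements that assume \eqref{temp}, where they may also depend on $\varphi$.

\section{Preliminaries}\label{s2}

Put $\varphi=+\infty$ outside $\Omega$. For $z\in\Omega$ fix a complex affine function $L_z$ with $L_z(z)=\varphi(z)$ and $\varphi_z:=\varphi-\re L_z\ge0$. Define
$$\Delta_z(v)=\varphi(z+v)+\varphi(z-v)-2\varphi(z)=\varphi_z(z+v)+\varphi_z(z-v),$$
$$E_z=\{v\in\C^n:\Delta_z(\zeta v)<1\text{ for all }\zeta\in\C\text{ with }|\zeta|\le1\}.$$
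The set $E_z$ is open, convex and balanced. If it were unbounded, it would contain a complex line through $0$. On that line the convex function $\Delta_z$ would be bounded, hence zero, contrary to \eqref{nd}. Thus $E_z$ is the unit ball of a complex norm $|\cdot|_z$. Write $E(z,s)=z+sE_z$ and $m(z)=|E_z|$. Clearly
\begin{equation}\label{flat}
E(z,1)\subseteq\Omega\quad\text{and}\quad0\le\varphi_z<1\text{ on }E(z,1).
\end{equation}
Since $|ge^{-L_z/2}|^p$ is plurisubharmonic when $g$ is holomorphic, \eqref{flat} gives
\begin{equation}\label{mean}
|g(z)|^pe^{-p\varphi(z)/2}\le\frac{e^{p/2}}{s^{2n}m(z)}\int_{E(z,s)}|g|^pe^{-p\varphi/2}dV
\end{equation}
for $0<s\le1$, $0<p<\infty$ and $g\in H(E(z,s))$.

If instead \eqref{nd} fails on a line $z+\C v$, then $\varphi_z$ vanishes on that line. By convexity, $\Omega$ and $\varphi_z$ are then invariant under translation by $\C v$. No nonzero entire function on $\C$ is square integrable, so in that case $F^2_\varphi=\{0\}$.

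\begin{lemma}\label{slow}
If $w\in E(z,1/8)$, then $\frac14|v|_z\le|v|_w\le4|v|_z$ for all $v$.
\end{lemma}
\begin{proof}
Suppose that $|w-z|_z<1/2$ and $|v|_z<1/2$. For $|\zeta|\le1$, \eqref{flat} gives
$$\Delta_w(\zeta v)=\varphi_z(w+\zeta v)+\varphi_z(w-\zeta v)-2\varphi_z(w)<2.$$
By convexity $v/2\in E_w$. Hence $|\cdot|_w\le4|\cdot|_z$. If $|w-z|_z<1/8$, it follows that $|w-z|_w<1/2$, and we may exchange $z$ and $w$.
\end{proof}

\begin{lemma}\label{coord}
For each $z\in\Omega$ there are complex linear functionals $\ell_1,\dots,\ell_n$ such that, for all $v\in\C^n$,
$$\max_j|\ell_j(v)|\le|v|_z\le2\sum_j|\ell_j(v)|,\qquad
\varphi_z(z+v)\ge\frac1n\sum_j(\re\ell_j(v))_+-1.$$
\end{lemma}
\begin{proof}
The set $S=\{v:\varphi_z(z+v)<1\}$ is open and convex, and it contains $E_z$. Let $S^\circ$ be the compact set of complex linear functionals $\ell$ with $\re\ell\le1$ on $S$. Each of them satisfies $|\ell(v)|\le|v|_z$.

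If $\max_{S^\circ}|\ell(v)|<1$, then $\zeta v\in S$ for $|\zeta|\le1$ by the separation theorem, and so $v/2\in E_z$. Therefore $|v|_z\le2\max_{S^\circ}|\ell(v)|$, and $S^\circ$ spans the dual space. Choose $\ell_1,\dots,\ell_n\in S^\circ$ maximizing the modulus of their determinant. By Cramer's rule every $\ell\in S^\circ$ equals $\sum c_j\ell_j$ with $|c_j|\le1$. This proves the first assertion.

If $1<t<\re\ell_j(v)$, then $v/t\notin S$, so $\varphi_z(z+v)\ge t\varphi_z(z+v/t)\ge t$. Hence $\varphi_z(z+v)\ge(\re\ell_j(v))_+-1$. Now average over $j$.
\end{proof}

We call $\xi_j=\ell_j(w-z)$ the \emph{adapted coordinates} of $w$ at $z$. In these coordinates $E(z,1)$ lies between the polydiscs of radii $1/(2n)$ and $1$. Thus $dV(w)\simeq m(z)\,dV(\xi)$.

\begin{lemma}\label{PW}
For $0<a\le1/(8n)$ put
$$h_a(\zeta)=\int_1^2e^{at\zeta}dt,\qquad g_{z,a}(w)=m(z)^{-1/2}e^{L_z(w)/2}\prod_{j=1}^nh_a(\xi_j).$$
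Then $g_{z,a}$ and the functions $e^{a\xi_j}g_{z,a}$ have norm at most $C(n,a)$ in $F^2_\varphi$.
\end{lemma}
\begin{proof}
For $\epsilon\in\{0,1\}$, Plancherel's theorem gives
$$\int_{\mathbb R}|e^{\epsilon a(x+iy)}h_a(x+iy)|^2dy=\frac{2\pi}a\int_1^2e^{2a(t+\epsilon)x}dt\le\frac{2\pi}a\max(e^{2ax},e^{6ax}).$$
Since $6a<1/n$, the right side is integrable over $\mathbb R$ against $e^{-x_+/n}dx$. By Lemma \ref{coord}, $e^{-\varphi_z}\le e\prod_je^{-(\re\xi_j)_+/n}$. Integration in the adapted coordinates proves the claim.
\end{proof}

\begin{lemma}\label{kernel}
Let $\psi(z)=\log K(z,z)-\varphi(z)$.\\
\textup{(A)} $K(z,z)e^{-\varphi(z)}\simeq1/m(z)$.\\
\textup{(B)} $\beta(z,v)\simeq|v|_z$.\\
\textup{(C)} The function $\psi$ is locally Lipschitz, and $|d\psi(z)v|\lesssim\beta(z,v)$ for almost every $z$ and all $v$.
\end{lemma}
\begin{proof}
The upper bound in (A) follows from \eqref{mean}. The lower bound follows by testing with $g_{z,a}$, where $a=1/(8n)$.

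Fix $z$ and an orthonormal basis $\{e_i\}$ of $F^2_\varphi$. The $\ell^2$-valued map $F=e^{-L_z/2}(e_i)_i$ is holomorphic, and $\|F\|^2=e^{\psi+\varphi_z}$. By (A), Lemma \ref{slow} and \eqref{flat},
\begin{equation}\label{F}
\|F\|^2\simeq1/m(z)\quad\text{on }E(z,1/8).
\end{equation}
Cauchy's estimate yields $\|F'(z)v\|\lesssim|v|_z\|F(z)\|$. Computing the Levi form of $\log\|F\|^2$, we find that $\beta(z,v)\|F(z)\|$ is the distance from $F'(z)v$ to the line $\C F(z)$. Hence $\beta(z,v)\lesssim|v|_z$.

For the converse let $g=(e^{a\xi_j}-1)g_{z,a}$. Then $ge^{-L_z/2}=\langle F,c\rangle$ for some $c\in\ell^2$ with $\|c\|=\|g\|_\varphi\lesssim1$, and $c\perp F(z)$ because $g(z)=0$. Differentiating at $z$ gives
$$a\,m(z)^{-1/2}|\ell_j(v)|=|\langle F'(z)v,c\rangle|\lesssim\beta(z,v)\|F(z)\|.$$
With Lemma \ref{coord} this proves (B).

A convex function is locally Lipschitz and differentiable almost everywhere. If $\varphi$ is differentiable at $z$, then $d\varphi_z(z)=0$. Thus $d\psi(z)=d\log\|F\|^2(z)$, and (C) follows from Cauchy's estimate and (B).
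\end{proof}

By Lemmas \ref{slow} and \ref{kernel}, $\beta(w,\cdot)\simeq|\cdot|_z$ for $w\in E(z,1/8)$. So there is $\kappa=\kappa(n)\ge1$ with
\begin{equation}\label{small}
B(z,s/\kappa)\subseteq E(z,s)\subseteq B(z,\kappa s)\qquad(0<s\le1/8).
\end{equation}
In particular $\varrho$ is complete. By the Hopf--Rinow theorem, all Bergman balls are relatively compact in $\Omega$.

\begin{lemma}\label{balls}
\textup{(A)} Inequality \eqref{temp} holds for some $\gamma$ and $C_\gamma$ depending only on $n$.\\
\textup{(B)} Let $r>0$ and $w\in B(z,r)$. Then $|w-z|_z\lesssim1$, $\varphi_z(w)\lesssim1$, $m(w)\simeq m(z)\simeq|B(z,r)|$ and $\nu(B(z,r))\simeq1$.\\
\textup{(C)} Given $r>0$ and $z$, there is a unit vector $g_z\in F^2_\varphi$ with $|g_z|^2e^{-\varphi}\gtrsim1/m(z)$ on $B(z,r)$. If $r\le r_0(n)$, one can take $g_z=k_z$.
\end{lemma}
\begin{proof}
By \eqref{small}, any $z,w$ are joined by a chain $z=x_0,\dots,x_N=w$ with $x_{i+1}\in E(x_i,1/8)$ and $N\lesssim1+\varrho(z,w)$. The norms $|\cdot|_{x_i}$ differ by factors at most $4^N$. This gives (A), and with \eqref{small} and Lemma \ref{kernel} it gives all of (B) except the bound on $\varphi_z(w)$.

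Since $E(x_i,1/8)\subseteq E(x_{i+1},1)$, the real affine function $\varphi_{x_i}-\varphi_{x_{i+1}}$ has modulus at most $1$ on $E(x_i,1/8)$. Its value at $w$ is therefore at most $1+8|w-x_i|_{x_i}\lesssim1$. Summing over $i$ gives $\varphi_z(w)\lesssim1$.

For (C), note that $|h_a(\zeta)-1|\le1/2$ when $a|\zeta|\le1/5$. By (B) we can choose $a=a(n,r)$ so small that $a|\xi_j|\le1/5$ on $B(z,r)$. Then $g_z=g_{z,a}/\|g_{z,a}\|_\varphi$ has the required property. Finally, $|k_ze^{-L_z/2}|\le\|F\|$ with equality at $z$, so the last claim follows from \eqref{F} and the Schwarz lemma.
\end{proof}

We record three consequences that will be used repeatedly. First, \eqref{mean} holds, with another constant, for $B(z,r)$ in place of $E(z,s)$. Second, if $\{z_k\}$ is an $s$-lattice, then the balls $B(z_k,s)$ cover $\Omega$ and the balls $B(z_k,s/2)$ are disjoint. Comparing $\nu$-measures, we get
\begin{equation}\label{overlap}
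\sum_k\chi_{B(z_k,R)}\le C(n,s,R)\qquad(R>0).
\end{equation}
Third,
\begin{equation}\label{mono}
G_{q,r}(f)(z)\lesssim G_{q,R}(f)(w)\qquad\text{if }B(z,r)\subseteq B(w,R).
\end{equation}
By Montel's theorem and Fatou's lemma, the infimum defining $G_{q,r}(f)$ is attained and $|B(z,r)|G_{q,r}(f)(z)^q$ is lower semicontinuous. Thus $G_{q,r}(f)$ is measurable. It is locally bounded when $f\in L^q_{\rm loc}$.

\begin{remark}\label{shape}
Let $\{U_z\}$ be open sets with $B(z,1/R)\subseteq U_z\subseteq B(z,R)$ for a fixed $R$. The analogue of $G_r(f)$ formed with $U_z$ lies between constant multiples of $G_{1/R}(f)$ and $G_R(f)$. Since our theorems hold for every radius, they hold for such sets too. By \eqref{small} one may take $U_z=E(z,1/8)$.
\end{remark}

\section{Boundedness and Compactness of Hankel Operators}\label{s3}

For a $(0,1)$-form $\alpha$ and a function $U\in L^2_{\rm loc}(\Omega)$ put
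$$|\alpha|_\beta(z)=\sup\Big\{\Big|\sum_j\alpha_j(z)\overline v_j\Big|:\beta(z,v)\le1\Big\},\qquad
\dist(U)=\inf_{h\in H(\Omega)}\|U-h\|_\varphi.$$
If $U\in L^2_\varphi$, then $\dist(U)=\|U-PU\|_\varphi$.

We use H\"ormander's theorem in the following form \cite{H,D}. Let $\Omega'\Subset\Omega$ be a convex domain. Let $\phi$ be smooth near $\overline{\Omega'}$, with Levi form at least $c\beta^2$ for a constant $c>0$. If $V$ and $\db V$ are square integrable on $\Omega'$, then
\begin{equation}\label{Hor}
\inf_{h\in H(\Omega')}\int_{\Omega'}|V-h|^2e^{-\phi}\le\frac1c\int_{\Omega'}|\db V|_\beta^2e^{-\phi}.
\end{equation}
This inequality passes to uniform limits of such functions $\phi$.

\begin{lemma}\label{dbar}
There is $C_1=C_1(n)$ such that $\dist(U)\le C_1\big\||\db U|_\beta\big\|_\varphi$ whenever $U$ and $\db U$ are locally square integrable.
\end{lemma}
\begin{proof}
By Lemma \ref{kernel}, $|\db\psi|_\beta\le C_0$ almost everywhere, where $C_0=C_0(n)\ge1$. Put $\varepsilon=1/(2C_0^2)$ and
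$$\phi=\varphi+2\varepsilon\psi=(1-2\varepsilon)\varphi+2\varepsilon\log K(z,z).$$
Fix a convex domain $\Omega'\Subset\Omega$. Mollifications of $\varphi$ are convex and converge uniformly on $\Omega'$. Hence \eqref{Hor} holds for $\phi$ with $c=2\varepsilon$.

Let $h$ be the orthogonal projection of $U$ onto the holomorphic functions in $L^2(\Omega',e^{-\varphi-\varepsilon\psi})$, and let $u=U-h$. Since $\psi$ is bounded on $\Omega'$, the function $ue^{\varepsilon\psi}$ is orthogonal to the holomorphic functions in $L^2(\Omega',e^{-\phi})$. Applying \eqref{Hor} to it, we obtain
$$\int_{\Omega'}|u|^2e^{-\varphi}\le\frac1{2\varepsilon}\int_{\Omega'}|\db U+\varepsilon u\,\db\psi|_\beta^2e^{-\varphi}
\le\frac1\varepsilon\int_{\Omega'}|\db U|_\beta^2e^{-\varphi}+\frac12\int_{\Omega'}|u|^2e^{-\varphi}.$$
The last term is finite and can be absorbed. Let $\Omega'$ increase to $\Omega$, and apply Montel's theorem to the functions $h$. Fatou's lemma gives the result with $C_1=2C_0$.
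\end{proof}

Given an $s$-lattice $\{z_k\}$, we use the notation
\begin{equation}\label{notation}
B_k=B(z_k,3s),\qquad M_k(g)=m(z_k)\sup_{B_k}|g|^2e^{-\varphi},\qquad
\eta_k=\frac{(2s-\varrho(z_k,\cdot))_+}{\sum_j(2s-\varrho(z_j,\cdot))_+}.
\end{equation}
The denominator is at least $s$. By \eqref{overlap}, $\{\eta_k\}$ is a Lipschitz partition of unity with $|\db\eta_k|_\beta\lesssim1$. By \eqref{mean} and \eqref{overlap},
\begin{equation}\label{sumM}
\sum_kM_k(g)\lesssim\|g\|_\varphi^2\qquad(g\in F^2_\varphi).
\end{equation}

\begin{lemma}\label{local}
Let $f\in L^2_{\rm loc}(\Omega)$.\\
\textup{(A)} For $g\in F^2_\varphi$ we have $\dist(fg)^2\lesssim\sum_kG_{3s}(f)(z_k)^2M_k(g)$.\\
\textup{(B)} With $g_z$ as in Lemma \ref{balls}, $G_r(f)(z)\lesssim\|\chi_{B(z,r)}(fg_z-h)\|_\varphi$ for every $h\in H(B(z,r))$.
\end{lemma}
\begin{proof}
Let $h_k\in H(B_k)$ attain the infimum in $G_{3s}(f)(z_k)$, and set $f_1=\sum_k\eta_kh_k$. Then $f-f_1=\sum_k\eta_k(f-h_k)$ and $\db f_1=\sum_k(h_k-f)\db\eta_k$. Consequently
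$$|f-f_1|^2+|\db f_1|_\beta^2\lesssim\sum_k\chi_{B_k}|f-h_k|^2.$$
By Lemma \ref{dbar},
$$\dist(fg)\le\|(f-f_1)g\|_\varphi+C_1\big\|g\,|\db f_1|_\beta\big\|_\varphi,$$
and (A) follows. For (B), write $fg_z-h=(f-h/g_z)g_z$ and use the lower bound for $g_z$.
\end{proof}

Let $f\in\mathcal S$. At each point some function in the domain of $H_f$ is nonzero, so $f\in L^2_{\rm loc}$. Suppose $H_f$ is bounded on a dense subspace of its domain, and extend it by continuity. Taking limits in $L^2_{\rm loc}$, we see that $fg-H_fg$ is holomorphic for every $g\in F^2_\varphi$. Also $H_fg\perp F^2_\varphi$. Thus
\begin{equation}\label{ext}
fg-H_fg\in H(\Omega)\quad\text{and}\quad\|H_fg\|_\varphi=\dist(fg)\qquad(g\in F^2_\varphi).
\end{equation}
In particular, it makes no difference if $H_f$ is first defined on the span of the kernels, as in \cite{ZWH}.

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{local} with $s=r/3$, together with \eqref{sumM}, shows that
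\begin{equation}\label{indep}
\sup_zG_r(f)(z)\simeq\sup\{\dist(fg):g\in F^2_\varphi,\ \|g\|_\varphi=1\}
\end{equation}
for every $f\in L^2_{\rm loc}(\Omega)$ and every $r>0$. Note that the right side does not involve $r$. For $f\in\mathcal S$ it dominates $\|H_f\|$, and by \eqref{ext} it equals $\|H_f\|$ when $H_f$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $G_r(f)\to0$, then $H_f$ is bounded by Theorem \ref{T1}. So it is enough to estimate the essential norm. For a compact operator $T$ we have $\|\chi_{B(z,r)}Tg_z\|_\varphi\to0$ as $z\to\infty$. Lemma \ref{local}(B) and \eqref{ext} therefore give
$$\limsup_{z\to\infty}G_r(f)(z)\lesssim\limsup_{z\to\infty}\|\chi_{B(z,r)}H_fg_z\|_\varphi\le\|H_f-T\|.$$
Conversely, let $u_j\in F^2_\varphi$ be unit vectors tending weakly to $0$. Then $M_k(u_j)\to0$ for each $k$. By Lemma \ref{local}(A) with $s=r/3$ and \eqref{sumM},
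$$\limsup_j\|H_fu_j\|_\varphi\lesssim\limsup_kG_r(f)(z_k).$$
The supremum of the left side over all such sequences is $\|H_f\|_e$.
\end{proof}

\section{Integral Estimates for the Kernel}\label{s4}

The absence of a known decay estimate for $K$ is singled out as a difficulty in \cite{ZWH}. The next lemma supplies one for every convex weight. Put $\delta=1/(2C_1)$, and observe that
$$|k_z(w)|^2e^{-\varphi(w)}dV(w)=|\langle k_z,k_w\rangle|^2d\nu(w).$$

\begin{lemma}\label{decay}
Let $z,w\in\Omega$.\\
\textup{(A)} $\|e^{\delta\varrho(z,\cdot)}k_z\|_\varphi\lesssim1$, and $|K(z,w)|\lesssim K(z,z)^{1/2}K(w,w)^{1/2}e^{-\delta\varrho(z,w)}$.\\
\textup{(B)} If $U$ is Lipschitz with compact support in $\Omega$, then
$$\|e^{-\delta\varrho(z,\cdot)}(U-PU)\|_\varphi\lesssim\big\|e^{-\delta\varrho(z,\cdot)}|\db U|_\beta\big\|_\varphi.$$
\end{lemma}
\begin{proof}
We omit the subscript of the norm. Let $\sigma=\pm\delta\min(\varrho(z,\cdot),M)$, so that $|\db\sigma|_\beta\le\delta$. By Lemma \ref{dbar},
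\begin{equation}\label{angle}
\|y-Py\|\le\tfrac12\|y\|\qquad\text{for }y\in e^{\sigma}F^2_\varphi\cup e^{-\sigma}F^2_\varphi.
\end{equation}
The operator $g\mapsto P(e^{-\sigma}g)$ on $F^2_\varphi$ is positive and bounded below, hence invertible. So for each $x\in L^2_\varphi$ there is $y=e^{-\sigma}g$ with $g\in F^2_\varphi$ and $Py=Px$.

For (A), take the plus sign and $x=e^\sigma k_z$. By \eqref{angle}, $y\neq0$ and
$$|\langle y,x\rangle|\ge\|Px\|\|Py\|-\tfrac14\|x\|\|y\|\ge\tfrac12\|x\|\|y\|.$$
On the other hand, \eqref{mean} gives $|\langle y,x\rangle|=|\langle g,k_z\rangle|\lesssim\|\chi_{B(z,1)}g\|\lesssim\|y\|$. Hence $\|x\|\lesssim1$, and we let $M\to\infty$. The pointwise bound follows from \eqref{mean} on $B(w,1)$.

For (B), take the minus sign and $x=e^\sigma(U-PU)$. Now $\langle x,y\rangle=0$, and $\|y-Py\|\le\|Px\|/\sqrt3$ by \eqref{angle}. Thus $\|Px\|^2\le\|x-Px\|\,\|Px\|/\sqrt3$. By Lemma \ref{dbar},
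$$\|x\|\le\frac2{\sqrt3}\|x-Px\|\le\frac{2C_1}{\sqrt3}\big\|e^\sigma|\db U|_\beta\big\|+\frac1{\sqrt3}\|x\|.$$
Absorb the last term and let $M\to\infty$.
\end{proof}

\begin{lemma}\label{growth}
\textup{(A)} If \eqref{temp} holds for a given $\gamma>0$, then $m(z)/m(w)\lesssim e^{2n\gamma\varrho(z,w)}$, and
$$\sup_z\int_\Omega e^{-\varepsilon\varrho(z,w)}d\nu(w)\lesssim1\qquad\text{for each }\varepsilon>4n\gamma.$$
\textup{(B)} There is $p_n<2$ such that $\sup_z\int_\Omega|\langle k_z,k_w\rangle|^pd\nu(w)\lesssim1$ for $p_n<p<2$. If $\varphi$ is tempered, this holds for $0<p<2$.
\end{lemma}
\begin{proof}
The first claim in (A) follows from Lemma \ref{kernel}(B). Integration along a curve shows that $|w-z|_z\lesssim\int_0^Re^{\gamma t}dt$ on $B(z,R)$. Hence $|B(z,R)|\lesssim e^{2n\gamma R}m(z)$ and $\nu(B(z,R))\lesssim e^{4n\gamma R}$, with constants independent of $R$. This proves (A).

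By H\"older's inequality and Lemma \ref{decay}(A),
$$\int_\Omega|\langle k_z,k_w\rangle|^pd\nu(w)\lesssim\left(\int_\Omega e^{-\frac{2p\delta}{2-p}\varrho(z,w)}d\nu(w)\right)^{1-p/2}.$$
The right side is bounded when $2p\delta/(2-p)>4n\gamma$. In general we take $\gamma$ from Lemma \ref{balls}(A). For a tempered weight we take $\gamma$ as small as needed.
\end{proof}

\section{Schatten Class Hankel and Toeplitz Operators}\label{s5}

In the next two lemmas $A$ is a bounded operator from $F^2_\varphi$ to a Hilbert space. Neither lemma uses the decay of the kernel.

\begin{lemma}\label{upper}
Let $\{z_k\}$ be an $s$-lattice with $3s\le1/(16\kappa)$. Suppose that $a_k\geq 0$ and $\|Ag\|^2\lesssim\sum_ka_k^2M_k(g)$ for all $g$. Then there is a constant $C$ such that
$$\N(Ct,A)\le\sum_{a_k>t}\big(\log_2(2a_k/t)\big)^n\qquad(t>0).$$
\end{lemma}
\begin{proof}
By \eqref{small}, $B_k\subseteq E(z_k,1/16)$. Suppose that all derivatives of $g$ of order less than $d$ vanish at $z_k$. This imposes at most $d^n$ linear conditions. Apply the Schwarz lemma to $ge^{-L_{z_k}/2}$ on the complex lines through $z_k$. With \eqref{flat} and \eqref{mean} it gives
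$$M_k(g)\lesssim4^{-d}m(z_k)\sup_{E(z_k,1/8)}|g|^2e^{-\varphi}\lesssim4^{-d}\|\chi_{B(z_k,\kappa)}g\|_\varphi^2.$$
Take $d=\lceil\log_2(a_k/t)\rceil$ when $a_k>t$, and $d=0$ otherwise. On the subspace defined by all these conditions, \eqref{overlap} yields $\|Ag\|^2\lesssim t^2\|g\|_\varphi^2$.
\end{proof}

\begin{lemma}\label{lower}
Let $\{z_k\}$ be a $1$-lattice and $R>0$. Suppose that operators $A_k$ from $F^2_\varphi$ to Hilbert spaces and numbers $b_k\ge0$ satisfy
$$\sum_k\|A_kg\|^2\lesssim\|Ag\|^2,\qquad\|A_kg\|\lesssim b_k\|\chi_{B(z_k,R)}g\|_\varphi,\qquad\|A_k\|\gtrsim b_k.$$
Then there is a constant $C$ such that $\#\{k:b_k>Ct\}\le C\N(t,A)$ for all $t>0$.
\end{lemma}
\begin{proof}
Let $\tau>0$ and let $J$ be a finite subset of $\{k:b_k>\tau\}$. Put $T_k=b_k^{-2}A_k^*A_k$ and $T=\sum_{k\in J}T_k$. The second hypothesis gives $\tr T_k\lesssim\nu(B(z_k,R))\lesssim1$, and with \eqref{overlap} it gives $\|T\|\lesssim1$. Since $\tr(T_jT_k)\ge0$, the third gives $\tr T^2\ge\sum_{k\in J}\|T_k\|^2\gtrsim\#J$. Thus, for some constant $C_2$,
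$$\|T\|\le C_2,\qquad\tr T\le C_2\#J,\qquad\tr T^2\ge\#J/C_2.$$
Let $X$ be spanned by the eigenvectors of $T$ with eigenvalues larger than $\lambda=1/(2C_2^2)$. From $\tr T^2\le\lambda\tr T+C_2^2\dim X$ we get $\dim X\ge\#J/(2C_2^3)$. For $g\in X$ the first hypothesis gives
$$\|Ag\|^2\gtrsim\tau^2\langle Tg,g\rangle\ge\lambda\tau^2\|g\|_\varphi^2.$$
Take $\tau=Ct$ with $C$ large. Then $\|Ag\|>t\|g\|_\varphi$ on $X\setminus\{0\}$, so $\N(t,A)\ge\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $s=\min(r/6,1/(48\kappa))$ and take an $s$-lattice. By \eqref{ext} and Lemma \ref{local}(A), Lemma \ref{upper} applies to $H_f$ with $a_k=G_{3s}(f)(z_k)$. By \eqref{mono}, $a_k\lesssim G_r(f)$ on $B(z_k,s/2)$. These balls are disjoint and have $\nu$-measure $\simeq1$, so the upper bound follows.

For the lower bound take a $1$-lattice, and put $D_k=B(z_k,r+1)$ and $b_k=G_{r+1}(f)(z_k)$. Let $A_kg$ be the component of $fg|_{D_k}$ orthogonal to the holomorphic functions in $L^2(D_k,e^{-\varphi})$. We check the hypotheses of Lemma \ref{lower} with $R=r+2$.

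By \eqref{ext}, $\|A_kg\|\le\|\chi_{D_k}H_fg\|_\varphi$, which gives the first. If $h_k$ attains the infimum in $b_k$, then $\|A_kg\|\le\|\chi_{D_k}(f-h_k)g\|_\varphi$, and \eqref{mean} gives the second. The third is Lemma \ref{local}(B).

Finally, $G_r(f)\lesssim b_k$ on $B(z_k,1)$. These balls cover $\Omega$ and have $\nu$-measure $\simeq1$, so the lower bound follows from Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(A) If $G_r(f)\in L^p(d\nu)$, then $G_{r/2}(f)$ is bounded by \eqref{mono}. So either condition makes $H_f$ bounded. Multiply the inequalities of Theorem \ref{T3} by $pt^{p-1}$ and integrate, using
$$\|A\|_{S_p}^p=p\int_0^\infty t^{p-1}\N(t,A)\,dt,\qquad\int_0^\infty t^{p-1}\Big(\log^+\frac xt\Big)^ndt=\frac{n!\,x^p}{p^{n+1}}.$$

(B) Lemma \ref{local}(B) with $g_z=k_z$ gives $G_{r_0}(f)(z)\lesssim\|H_fk_z\|_\varphi$. By (A), the integral therefore dominates $\|H_f\|_{S_p}^p$.

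Conversely, let $H_f\in S_p$. If $p\ge2$, then $\|H_fk_z\|_\varphi^p\le\langle|H_f|^pk_z,k_z\rangle$, and the integral of the right side is $\tr|H_f|^p$. If $p<2$, take $s$ and $a_k$ as in the preceding proof. Lemma \ref{local}(A) and \eqref{mean} give
$$\|H_fk_z\|_\varphi^p\lesssim\sum_ka_k^pM_k(k_z)^{p/2}\lesssim\sum_ka_k^p\int_{B(z_k,4s)}|\langle k_z,k_w\rangle|^pd\nu(w).$$
Integrate in $z$ and apply Lemma \ref{growth}(B). The result is at most a constant times $\sum_ka_k^p\lesssim\int G_r(f)^pd\nu$, and (A) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideal}]
Put $a_k=G_{2r}(f)(z_k)$ and $a=\{a_k\}$. On $B(z_k,r)$ we have $G_r(f)\lesssim a_k\lesssim G_{3r}(f)$. Theorem \ref{T3} thus gives, for an integer $C$,
$$\#\{k:a_k>Ct\}\le C\N(t,H_f),\qquad\N(t,H_f)\le\sum_{i\ge0}C(i+1)^n\,\#\{k:Ce^{-i}a_k>t\}.$$
By the first inequality, $a^*$ is dominated by the rearrangement of a sum of $C$ disjointly supported copies of $\{Cs_j(H_f)\}$. This proves one estimate.

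By the second, $\{s_j(H_f)\}$ is dominated by the rearrangement of a disjoint sum that contains $C(i+1)^n$ copies of $Ce^{-i}a$ for each $i$. The Aoki--Rolewicz theorem provides $\alpha>0$ with $\|\sum x_i\|_{\mathcal E}^\alpha\lesssim\sum\|x_i\|_{\mathcal E}^\alpha$. Since $\sum_i(i+1)^ne^{-i\alpha}<\infty$, the other estimate follows.
\end{proof}

For a locally finite positive Borel measure $\mu$ on $\Omega$, put $\widehat\mu_r(z)=\mu(B(z,r))/|B(z,r)|$. Let $J_\mu$ be the embedding of $F^2_\varphi$ into $L^2(e^{-\varphi}d\mu)$. When it is bounded, the Toeplitz operator with symbol $\mu$ is $T_\mu=J_\mu^*J_\mu$.

\begin{theorem}\label{Toep}
Theorems \ref{T1}--\ref{T4} and Corollary \ref{ideal} hold with $J_\mu$ and $\widehat\mu_r^{\,1/2}$ in place of $H_f$ and $G_r(f)$. In particular, $\|T_\mu\|_{S_p}\simeq\|\widehat\mu_r\|_{L^p(d\nu)}$ for every convex weight and all $0<p,r<\infty$.
\end{theorem}
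\begin{proof}
The analogue of \eqref{mono} is clear. Lemma \ref{local} is replaced by the immediate estimates
$$\|J_\mu g\|^2\lesssim\sum_k\widehat\mu_{3s}(z_k)M_k(g),\qquad\widehat\mu_r(z)\lesssim\int_{B(z,r)}|g_z|^2e^{-\varphi}d\mu.$$
In Lemma \ref{lower} take $A_kg=\chi_{D_k}J_\mu g$. The rest of each proof is unchanged.
\end{proof}

For $\varphi=0$ on a bounded convex domain and $p\ge1$, this Schatten criterion is contained in \cite{COT}.

\begin{remark}\label{sharp}
Let $\Omega$ be the unit ball, $\varphi=0$ and $f=\chi_{\{|z|<1/2\}}$. The monomials $z^\alpha$ diagonalize $H_f^*H_f$, with eigenvalues $\lambda_\alpha(1-\lambda_\alpha)$, where $\lambda_\alpha=4^{-|\alpha|-n}$. So $\N(t,H_f)\simeq\log^n(1/t)$ for small $t$, while $G_r(f)$ is bounded and compactly supported. Hence the power $n$ in Theorem \ref{T3} is optimal.

This operator lies in every $S_p$. But $\|H_fk_z\|_\varphi^2\gtrsim|\langle k_z,k_0\rangle|^2=(1-|z|^2)^{n+1}$ and $d\nu\simeq(1-|z|^2)^{-n-1}dV$. The integral in Theorem \ref{T4}(B) therefore diverges for $p\le2n/(n+1)$.
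\end{remark}

\section{Hankel Operators from $F^p_\varphi$ to $L^q_\varphi$}\label{s6}

In this section $\varphi$ is tempered and $1\le q<\infty$. By Lemma \ref{growth}(A), any power of $m(z)/m(w)$ is $O(e^{\varepsilon\varrho(z,w)})$ for every $\varepsilon>0$. By the same lemma, for every $\varepsilon>0$ and every lattice $\{z_k\}$,
$$\int_\Omega e^{-\varepsilon\varrho(z,w)}dV(w)\lesssim m(z),\qquad\sum_ke^{-\varepsilon\varrho(z,z_k)}\lesssim1.$$
H\"older's inequality then gives, for $c_k\ge0$,
\begin{equation}\label{schur}
\int_\Omega\Big(\sum_kc_ke^{-\varepsilon\varrho(z,z_k)}\Big)^qdV(z)\lesssim\sum_kc_k^q\,m(z_k).
\end{equation}
By Lemma \ref{decay}(A), the symmetric kernel $|K(z,w)|e^{-(\varphi(z)+\varphi(w))/2}$ is at most a constant times $m(z)^{-1}e^{-\delta\varrho(z,w)/2}$. By Schur's test, $P$ extends to a bounded operator from $L^q_\varphi$ into $F^q_\varphi$.

\begin{lemma}\label{Lq}
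With the notation \eqref{notation}, let $d_k(U)=\inf_{h\in H(B_k)}\|\chi_{B_k}(U-h)\|_{q,\varphi}$. Then
$$\|U-PU\|_{q,\varphi}^q\lesssim\sum_kd_k(U)^q\qquad(U\in L^q_\varphi).$$
\end{lemma}
\begin{proof}
Both sides are continuous on $L^q_\varphi$, so we may assume that $U$ has compact support. Let $h_k$ attain $d_k=d_k(U)$. All but finitely many $h_k$ vanish, so $U_1=\sum\eta_kh_k$ is Lipschitz with compact support. We have $\|U-U_1\|_{q,\varphi}^q\le\sum d_k^q$. As $P$ is bounded, it remains to estimate $u=U_1-PU_1$.

Put $c_k=d_km(z_k)^{-1/q}$. If $z_j$ and $z_k$ are within distance $2s$ of $z$, then \eqref{mean} on $B(z,s)$ gives $|h_k(z)-h_j(z)|e^{-\varphi(z)/2}\lesssim c_j+c_k$. Since $\db U_1=\sum_k(h_k-h_j)\db\eta_k$ near $z$, we get
$$|\db U_1|_\beta e^{-\varphi/2}\lesssim\sum_kc_k\chi_{B_k}\quad\text{almost everywhere}.$$

A Lipschitz function $V$ on a fixed Euclidean ball about $0$ satisfies $|V(0)|\lesssim\|V\|_{L^2}+\|\db V\|_{L^\infty}$. This is the Bochner--Martinelli formula applied to $V$ times a cutoff function. We use it for $ue^{-L_z/2}$ in the adapted coordinates at $z$, and then apply Lemma \ref{decay}(B):
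\begin{align*}
|u(z)|e^{-\varphi(z)/2}
&\lesssim m(z)^{-1/2}\|\chi_{B(z,1)}u\|_\varphi+\operatorname*{ess\,sup}_{B(z,1)}|\db U_1|_\beta e^{-\varphi/2}\\
&\lesssim\sum_kc_k\Big(\frac{m(z_k)}{m(z)}\Big)^{1/2}e^{-\delta\varrho(z,z_k)}
\lesssim\sum_kc_ke^{-\delta\varrho(z,z_k)/2}.
\end{align*}
Now \eqref{schur} yields $\|u\|_{q,\varphi}^q\lesssim\sum d_k^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The kernels belong to $F^p_\varphi$, so the density hypothesis implies $f\in L^q_{\rm loc}$. Put $\theta=\infty$ in case (A), and read $\|W\|_{L^\infty(d\nu)}$ as $\sup W$. In both cases the asserted norm estimate is $\|H_f\|\simeq\|W\|_{L^\theta(d\nu)}$.

\emph{Sufficiency.} Take an $s$-lattice with $s=r/6$, and put $a_k=m(z_k)^{1/q-1/p}G_{q,3s}(f)(z_k)$. Then $a_k\lesssim W$ on $B(z_k,s/2)$, so $\|a\|_{\ell^\theta}\lesssim\|W\|_{L^\theta(d\nu)}$. Lemma \ref{Lq} and \eqref{mean} give
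\begin{equation}\label{pq}
\|H_fg\|_{q,\varphi}^q\lesssim\sum_ka_k^q\,\|\chi_{B(z_k,4s)}g\|_{p,\varphi}^q.
\end{equation}
By \eqref{overlap} and H\"older's inequality, $\|H_f\|\lesssim\|a\|_{\ell^\theta}$. When this is finite, \eqref{pq} extends to all $g\in F^p_\varphi$.

Suppose in addition that $\theta<\infty$ or $W\to0$. Then the tails of $a$ tend to $0$ in $\ell^\theta$. By \eqref{pq}, $H_fu_j\to0$ for every bounded sequence $u_j$ in $F^p_\varphi$ that tends to $0$ locally uniformly. By Montel's theorem $H_f$ is compact.

\emph{Necessity.} Let $H_f$ be bounded. As in \eqref{ext}, $fg-H_fg$ is holomorphic for all $g\in F^p_\varphi$. Take a $1$-lattice and put
$$D_k=B(z_k,r+1),\qquad b_k=m(z_k)^{1/q-1/p}G_{q,r+1}(f)(z_k).$$
Then $W\lesssim b_k$ on $B(z_k,1)$. With $g_{z_k}$ from Lemma \ref{balls}(C) for the radius $r+1$, define
$$v_k=m(z_k)^{1/2-1/p}P(\chi_{B(z_k,M)}g_{z_k}).$$
For $w\in D_k$, Lemma \ref{decay}(A) gives
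$$|P((1-\chi_{B(z_k,M)})g_{z_k})(w)|e^{-\varphi(w)/2}\le C(n,r)\,m(z_k)^{-1/2}e^{-\delta M}.$$
Fix $M=M(n,r)$ large. This estimate, and Lemma \ref{decay}(A) once more, show that
$$|v_k|e^{-\varphi/2}\gtrsim m(z_k)^{-1/p}\ \text{ on }D_k,\qquad
|v_k|e^{-\varphi/2}\lesssim m(z_k)^{-1/p}e^{-\delta\varrho(\cdot,z_k)/2}\ \text{ on }\Omega.$$
The seminorm $Q_k(g)=\inf_{h\in H(D_k)}\|\chi_{D_k}(fg-h)\|_{q,\varphi}$ therefore satisfies
$$Q_k(v_k)\gtrsim b_k,\qquad Q_k(g)\le\|\chi_{D_k}H_fg\|_{q,\varphi}.$$

Let $c_k\ge0$ be finitely supported, and let $g=\sum\epsilon_kc_kv_k$ with independent random signs $\epsilon_k$. By \eqref{schur} with exponent $p$, $\|g\|_{p,\varphi}\lesssim\|c\|_{\ell^p}$. Since $\mathbb E(\epsilon_kg)=c_kv_k$, Jensen's inequality gives
$$\sum_kb_k^qc_k^q\lesssim\mathbb E\sum_kQ_k(g)^q\lesssim\|H_f\|^q\|c\|_{\ell^p}^q.$$
Hence $\|W\|_{L^\theta(d\nu)}\lesssim\|b\|_{\ell^\theta}\lesssim\|H_f\|$. If $H_f$ is compact, then $\{H_fv_k\}$ is relatively compact in $L^q_\varphi$. So $b_k\lesssim\|\chi_{D_k}H_fv_k\|_{q,\varphi}\to0$, and $W\to0$.
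\end{proof}

\begin{remark}\label{perturb}
Let $\widetilde\varphi=\varphi+\re h+b$, where $\varphi$ is any convex weight, $h\in H(\Omega)$, and $b$ is real, measurable and bounded. Multiplication by $e^{h/2}$ is an isomorphism from $L^2_\varphi$ onto $L^2_{\widetilde\varphi}$. It preserves holomorphy and commutes with multiplication by $f$. Since $\|H_fg\|$ is the distance from $fg$ to the holomorphic functions, the two counting functions agree up to a factor $e^{\|b\|_\infty}$ in $t$. So Theorems \ref{T1}--\ref{T3}, Theorem \ref{T4}(A) and Corollary \ref{ideal} hold for $\widetilde\varphi$, with the balls and the measure of $\varphi$ and with constants depending also on $\|b\|_\infty$. For tempered $\varphi$ the same argument transfers Theorem \ref{T5}, provided the Bergman projection of $\widetilde\varphi$ is a bounded projection of $L^q_{\widetilde\varphi}$ onto $F^q_{\widetilde\varphi}$.
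\end{remark}

\section{Radial Weights}\label{s7}

Let $\Omega=\C^n$ and $\varphi(z)=\Psi(|z|^2)$, where $\Psi:[0,\infty)\to\mathbb R$ is convex, nondecreasing and nonconstant. Then $\varphi$ is convex and grows at least quadratically, so it is a convex weight. Let $P_z$ be the orthogonal projection of $\C^n$ onto $\C z$, with $P_0=I$. The first proposition makes our criteria explicit for every such $\Psi$.

\begin{proposition}
Define $\rho=\rho(z)>0$ and $\tau=\tau(z)>0$ by
$$\Psi((|z|+\rho)^2)+\Psi((|z|-\rho)^2)=2\Psi(|z|^2)+1=2\Psi(|z|^2+\tau^2).$$
Then $|v|_z\simeq|P_zv|/\rho+|v-P_zv|/\tau$, with absolute constants.
\end{proposition}
\begin{proof}
The case $z=0$ is clear, so let $z\neq0$. Convexity of $\Psi$ gives $\rho\le\tau$. The reflection $2P_z-I$ fixes $z$ and preserves $\varphi$, so it preserves $E_z$. Hence $|v|_z\simeq|P_zv|_z+|v-P_zv|_z$. For $v\perp z$ we have $|v|_z=|v|/\tau$. The convex set $\{\zeta\in\C:\Delta_z(\zeta z/|z|)<1\}$ has $\pm\rho$ and $\pm i\tau$ on its boundary. The largest disc about $0$ inside it therefore has radius between $\rho/\sqrt2$ and $\rho$.
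\end{proof}

In \cite{ZWH} the BDA condition is formulated with the sets
$$D(z,r)=\{w:|z-P_zw|\le r\Phi'(|z|^2)^{-1/2},\ |w-P_zw|\le r\Psi'(|z|^2)^{-1/2}\}.$$

\begin{proposition}\label{regular}
Suppose that $\Psi\in C^3$, $\Psi'>0$, $\Psi''\ge0$ and
\begin{equation}\label{littleo}
\Phi''(x)=o\big(x^{-1/2}\Phi'(x)^{3/2}\big)\qquad(x\to\infty).
\end{equation}
Then $\varphi$ is tempered. Moreover, for each $r>0$ there is $R$ such that $B(z,1/R)\subseteq D(z,r)\subseteq B(z,R)$ for all $z$.
\end{proposition}
\begin{proof}
Put $b(s)=\Phi'(s^2)^{-1/2}$, $c(s)=\Psi'(s^2)^{-1/2}$ and $\varepsilon(s)=c(s)^2/(sb(s))$. Then $b\le c\le c(0)$, and \eqref{littleo} says that $b'(s)\to0$. Fix $R>0$ and let $s\to\infty$. Uniformly for $|t-s|\le Rb(s)$ we have $b(t)/b(s)\to1$. Hence
$$\frac{s^2}{c(s)^2}=\Phi(s^2)\ge\int_{s-Rb(s)}^s\frac{2t\,dt}{b(t)^2}=(2+o(1))\frac{Rs}{b(s)}.$$
As $R$ is arbitrary, $\varepsilon(s)\to0$. Also $|(\log c)'(t)|=t\Psi''(t^2)/\Psi'(t^2)\le\varepsilon(t)/b(t)$, so $c(t)/c(s)\to1$ in the same range.

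Let $N_z(v)=|P_zv|/b(|z|)+|v|/c(|z|)$. Then
\begin{equation}\label{DN}
\{w:N_z(w-z)\le r\}\subseteq D(z,r)\subseteq\{w:N_z(w-z)\le3r\}.
\end{equation}
Let $w\in D(z,R)$ and $s=|z|\to\infty$. From $|w|^2=|P_zw|^2+|w-P_zw|^2$ we get
$$\big||w|-s\big|\le Rb(s)+R^2c(s)^2/s=(R+o(1))b(s).$$
Moreover
$$|P_wv|=\frac{|\langle v,w\rangle|}{|w|}=(1+o(1))|P_zv|+O\Big(\frac{Rc(s)|v|}s\Big),$$
and the error term divided by $b(s)$ is $O(R\varepsilon(s)|v|/c(s))$. Therefore
\begin{equation}\label{NN}
N_w(v)/N_z(v)\to1\quad\text{uniformly for }w\in D(z,R),\ v\ne0.
\end{equation}

The Levi form of $\varphi$ at $w$ is
$$\lambda_w(v)=\frac{|P_wv|^2}{b(|w|)^2}+\frac{|v-P_wv|^2}{c(|w|)^2},$$
and $\lambda_w\le N_w^2\le4\lambda_w$. The real second derivative of $\varphi$ at $w$ in the direction $v$ is at most $4\lambda_w(v)$. We bound $\Delta_z(\zeta v)$ from above by Taylor's formula, and its mean over $|\zeta|=1$ from below by subharmonicity. This gives
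$$2\min_{|\zeta|\le1}\lambda_{z+\zeta v}(v)\le\max_{|\zeta|\le1}\Delta_z(\zeta v)\le4\max_{|\zeta|\le1}\lambda_{z+\zeta v}(v).$$
By \eqref{NN}, the middle term is comparable to $N_z(v)^2$, with absolute constants, when $N_z(v)\le R$ and $|z|$ is large. Taking for $R$ a large absolute constant, we get $|\cdot|_z\simeq N_z$ for large $|z|$. On bounded sets both $N_z$ and $\beta(z,\cdot)$ are comparable to the Euclidean norm. Thus $\beta(z,\cdot)\simeq|\cdot|_z\simeq N_z$ everywhere, and $N_w\simeq N_z$ for $w\in D(z,r)$. The first inclusion now follows from \eqref{small} and \eqref{DN}, and the second by integrating $\beta$ along segments.

Given $\gamma>0$, use \eqref{NN} and Lemma \ref{balls}(B) to choose $M$ such that $N_w\le e^\gamma N_z$ whenever $|z|\ge M$ and $\varrho(z,w)\le1$. Divide a minimizing geodesic into steps of length $1$, the last one possibly shorter. The number of division points in $\{|z|\le M\}$ is bounded in terms of the $\varrho$-diameter of that set. Each step starting there costs a bounded factor, and every other step costs at most $e^\gamma$. This proves \eqref{temp}.
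\end{proof}

Under \eqref{old}, either $\Psi$ is affine or $\Phi'(x)\to\infty$, and in both cases \eqref{littleo} holds. By Remark \ref{shape}, all our theorems then hold with the sets $D(z,r)$, for every $r>0$. In particular they contain the four theorems stated in the introduction of \cite{ZWH}, and \eqref{indep} shows that the space $\mathrm{BDA}_{\Psi,r}$ of that paper does not depend on $r$.

\end{document}
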